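\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[sf,bf,small,raggedright]{titlesec}
\usepackage{tcolorbox}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\argmax}{\mathop{\mathrm{argmax}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{assumptionB}{Assumption B}

\numberwithin{equation}{section}

\begin{document}

\title{On Adaptive Mean Estimation for Heteroscedastic Random Variables: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devroye, Lattanzi, Lugosi, and Zhivotovskiy constructed an adaptive estimator $\wh\mu$ of the common mean $\mu$ of $n$ independent symmetric unimodal random variables with unknown standard deviations $\sigma_1\le\cdots\le\sigma_n$. We give a short, self-contained proof of their main theorem, for the same estimator, using only the inequalities of Chebyshev, Hoeffding, and Chernoff. The proof needs no tail assumption and saves a logarithmic factor. It shows that, with probability at least $1-2\delta$,
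\[
|\wh\mu-\mu|\le\min\left\{8\,\ol s(\delta),\ \frac{2k}{\sum_{i\ge k}\sigma_i^{-1}}\right\}~,
\qquad k=8\sqrt{2n\log(6/\delta)}\le n~,
\]
where $\ol s(\delta)$ is the smallest admissible length for the modal interval.
\end{abstract}

\section{Introduction}

This note concerns the estimation of a number $\mu$ from independent observations $X_1,\ldots,X_n$ that are symmetric about $\mu$ but are of unequal and unknown quality. The case to keep in mind is $X_i\sim\mathcal N(\mu,\sigma_i^2)$, with $\sigma_1\le\cdots\le\sigma_n$ spread over many orders of magnitude.

Knowing the variances, one would give $X_i$ a weight proportional to $\sigma_i^{-2}$. Without that knowledge, two classical estimators are useful. The sample median works well when more than about $\sqrt n$ observations are accurate. The \emph{modal interval estimator} of \citet{chernoff1964}, the center of the most crowded window of a given width, can profit from far fewer accurate observations, but the right width depends on the $\sigma_i$. \citet*{dllz} designed a test that selects widths from the data. Their main theorem says that the resulting estimator matches, up to a constant, the better of their guarantees for the median and for the optimally tuned modal interval.

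Their proof has two substantial inputs. One is a moment inequality for order statistics of \citet*{gordon2006}. The other is a ratio-type bound for {\sc vc} classes, which they derive by localization, concentration of empirical processes, and chaining. The purpose of this note is to prove the theorem without either.

The main step is to take square roots. The number of observations in an interval has fluctuations whose size depends on the interval, but its square root has fluctuations of constant order. A union bound over $n(n+1)/2$ fixed intervals then shows that the square roots of \emph{all} interval counts are within $2\sqrt{\log(2n/\delta)}$ of the square roots of their means. On this scale the admissibility of a width gives a gap between expected counts, and the test looks for a gap between observed counts. The triangle inequality connects the two. As for the median, it is enough to count the observations to the left of three fixed points.

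Section \ref{sec:median} treats the median interval and Section \ref{sec:modal} the modal interval. Section \ref{sec:adaptive} recalls the adaptive estimator and proves the main result, Theorem \ref{thm:main}. Section \ref{sec:comparison} contains an example and a comparison with the original proof. The bound on interval counts is proved in Appendix \ref{app:counts}.

\subsubsection*{Related work}

Estimators that combine the median with a search for clusters were studied earlier by \citet*{chierichetti2014} and \citet*{pensia2019}. For Gaussian data, \citet{compton2024} and \citet*{han2026} have since obtained rates that are polynomially better in some regimes. These results concern other estimators and hold up to polylogarithmic factors. We know of no proof of the theorem of \citet{dllz} other than the original one.

The ingredients used here have known sources. The estimator, the notion of admissibility, the comparison of expected counts, and the final intersection argument are those of \citet{dllz}. For the sample median, \citet{louati2025} already removed the logarithmic factor and the tail assumption by applying Hoeffding's inequality to half-lines, and Section \ref{sec:median} adapts that argument to the median interval. The idea of comparing interval counts through their square roots is taken from \citet{compton2025}, who use it in a test of symmetry for i.i.d.\ samples. Tail bounds for the square root of a binomial variable go back to \citet{okamoto1959}, and discretization by quantiles is the classical device behind the Glivenko--Cantelli theorem. Our contribution is the observation that, on the square-root scale, these elementary tools prove the whole theorem in a few steps.

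\subsubsection*{Notation}

Throughout, $\delta\in(0,1/2)$ and $n\ge128\log(6/\delta)$, as in the original theorem. We put
\[
\alpha=\sqrt{2\log\frac6\delta}~,\qquad r=\alpha\sqrt n~,\qquad L=\log\frac{2n}{\delta}~,
\]
so that $2\le r\le n/8$ and $L\ge6$. For an interval $J$, we write $|J|$ for its length and
\[
N(J)=\#\{i:X_i\in J\}~,\qquad M(J)=\EXP N(J)~.
\]
The order statistics are $X_{(1)}\le\cdots\le X_{(n)}$. We let $m_s=\#\{i:\sigma_i\le s\}$ and $a\wedge b=\min\{a,b\}$. By translation equivariance, we take $\mu=0$ in the proofs of the three propositions.

\section{Analysis of the median interval by counting}
\label{sec:median}

We need only one of the two assumptions of \citet{dllz}, and we keep its label.

\begin{assumptionB}
We have $X_i=\mu+\sigma_iZ_i$, where $0<\sigma_1\le\cdots\le\sigma_n$ and the $Z_i$ are independent with a density $\phi$ that is even, is non-increasing on $(0,\infty)$, and has variance $1$.
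\end{assumptionB}

The function $\Phi(t)=\PROB\{|Z_i|\le t\}$ is concave and non-decreasing on $[0,\infty)$, with $\Phi(0)=0$. Chebyshev's inequality gives $\Phi(2)\ge3/4$, and hence
\begin{equation}
\label{eq:smallball}
\Phi(t)\ge\frac38\,(t\wedge2)\qquad\text{for all } t\ge0~.
\end{equation}

The \emph{median interval} is $I_\alpha=[X_{(\ell)},X_{(u)}]$, where $\ell$ and $u$ are $n/2-r$ and $n/2+r$, rounded to integers in either direction. Its accuracy is governed by
\[
R=\max_{1\le j\le 8r}\frac{8r+1-j}{\sum_{i=j}^n\sigma_i^{-1}}~.
\]

\begin{proposition}
\label{prop:median}
Under Assumption B, with probability at least $1-\delta$,
\[
\mu\in I_\alpha\subset[\mu-2R,\mu+2R]~.
\]
\end{proposition}

\begin{proof}
Let $m=m_R$. Either $m>8r-1$, or the index $j=m+1$ takes part in the maximum defining $R$, in which case $R\sum_{i>m}\sigma_i^{-1}\ge8r-m$. In both cases \eqref{eq:smallball} gives
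\[
M\big((0,2R]\big)=\frac12\sum_{i=1}^n\Phi\Big(\frac{2R}{\sigma_i}\Big)
\ge\frac38\Big(m+R\sum_{i>m}\sigma_i^{-1}\Big)\ge\frac38(8r-1)\ge2r~.
\]
By symmetry, the counts $F(t)=N((-\infty,t])$ therefore satisfy
\[
\EXP F(-2R)\le\frac n2-2r~,\qquad \EXP F(0)=\frac n2~,\qquad \EXP F(2R)\ge\frac n2+2r~.
\]
By the inequality of \citet{hoeffding1963}, a sum of $n$ independent indicators deviates from its mean by $r/2$ or more with probability at most $2e^{-r^2/(2n)}=\delta/3$. Thus, with probability at least $1-\delta$, all three counts are at distance less than $r/2$ from their means. Rounding moves $\ell$ and $u$ by at most $1\le r/2$, so on this event
\[
F(-2R)<\ell\le F(0)<u\le F(2R)~.
\]
This says that $-2R<X_{(\ell)}\le0<X_{(u)}\le2R$.
\end{proof}

\section{Modal interval estimator on the square-root scale}
\label{sec:modal}

For $s>0$ and $x\in\R$, let $A_s(x)=[x-s,x+s]$ and $D_s(x)=N(A_s(x))$. The modal interval estimator is an arbitrary maximizer of this count:

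\begin{tcolorbox}
\[
\wh\mu_s\in\argmax_{x\in\R}D_s(x)~.
\]
\end{tcolorbox}

\begin{definition}[\citealp{dllz}]
Given a numerical constant $\kappa$, a length $s>0$ is \emph{admissible} if
\[
m_s\ge\kappa\Big(\sqrt{L\,\EXP D_s(\mu)}+L\Big)~.
\]
The infimum of the admissible lengths is denoted by $\ol s(\delta)$, with $\inf\emptyset=\infty$.
\end{definition}

Two facts drive the analysis. First, the centered window is the most likely one:
\begin{equation}
\label{eq:center}
\PROB\{X_i\in A_s(x)\}\le\PROB\{X_i\in A_s(\mu)\}\qquad\text{for all } i,\ s,\ x~.
\end{equation}
Indeed, $A_s(x)\setminus A_s(\mu)$ and $A_s(\mu)\setminus A_s(x)$ have the same measure, and the density of $X_i$ on the first set nowhere exceeds its values on the second. Second, by Lemma \ref{lem:counts} in Appendix \ref{app:counts}, the event
\[
E=\Big\{\big|\sqrt{N(J)}-\sqrt{M(J)}\big|\le2\sqrt L\ \text{ for all intervals } J\Big\}
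\]
has probability at least $1-\delta$. From here on, the arguments are deterministic.

\begin{proposition}
\label{prop:modal}
Let Assumption B hold and let $\kappa>32$. On the event $E$, if $s$ is admissible and $|x-\mu|\ge4s$, then
\[
\sqrt{D_s(\mu)}-\sqrt{D_s(x)}\ge\Big(\frac\kappa8-4\Big)\sqrt L~.
\]
In particular, $|\wh\mu_s-\mu|<4s$.
\end{proposition}

\begin{proof}
Write $M_x=M(A_s(x))$. If $\sigma_i\le s$, then $X_i$ falls in $A_s(0)$ with probability at least $3/8$ by \eqref{eq:smallball}, and in $A_s(x)$ with probability at most $\PROB\{|Z_i|\ge3\}\le1/9$. Using \eqref{eq:center} for the remaining indices, and then admissibility, we get
\[
M_0-M_x\ge\frac{m_s}4\ge\frac\kappa4\sqrt{LM_0}~.
\]
Dividing by $\sqrt{M_0}+\sqrt{M_x}\le2\sqrt{M_0}$ gives $\sqrt{M_0}-\sqrt{M_x}\ge(\kappa/8)\sqrt L$. On $E$, passing from expected to observed counts costs at most $4\sqrt L$.
\end{proof}

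\section{The adaptive estimator: testing for a gap}
\label{sec:adaptive}

The test of \citet{dllz} asks whether the modal window is clearly more crowded than all distant windows.

\begin{tcolorbox}
A length $s>0$ is \emph{accepted} if $D_s(\wh\mu_s)\ge\xi L$ and
\[
\max_{x:\,|x-\wh\mu_s|\ge8s}D_s(x)\le D_s(\wh\mu_s)-\eta\Big(\sqrt{L\,D_s(\wh\mu_s)}+L\Big)~.
\]
\end{tcolorbox}

In their paper $\eta$ and $\xi$ are unspecified numerical constants, and $\kappa$ is any sufficiently large one. We allow any values with
\begin{equation}
\label{eq:constants}
\eta\ge8~,\qquad\xi>0~,\qquad\kappa\ge32+8\max\{\eta+1,\sqrt\xi\}~,
\end{equation}
for instance $\eta=\xi=8$ and any $\kappa\ge104$.

\begin{proposition}
\label{prop:test}
Let Assumption B and \eqref{eq:constants} hold. On the event $E$, every accepted $s$ satisfies $|\wh\mu_s-\mu|<8s$, and every admissible $s$ is accepted.
\end{proposition}

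\begin{proof}
Fix $s$ and put
\[
a=\sqrt{D_s(\wh\mu_s)}~,\qquad b=\max_{x:\,|x-\wh\mu_s|\ge8s}\sqrt{D_s(x)}~.
\]
Then $0\le b\le a$, and $s$ is accepted if and only if $a^2\ge\xi L$ and $a^2-b^2\ge\eta(a\sqrt L+L)$.

Suppose that $|\wh\mu_s|\ge8s$. Then $x=0$ takes part in the maximum defining $b$. By the definition of $E$ and \eqref{eq:center},
\[
a\le\sqrt{M(A_s(\wh\mu_s))}+2\sqrt L\le\sqrt{M(A_s(0))}+2\sqrt L\le b+4\sqrt L~.
\]
Hence $a^2-b^2\le2a(a-b)\le8a\sqrt L$, and $s$ is not accepted.

Suppose now that $s$ is admissible. By Proposition \ref{prop:modal}, $|\wh\mu_s|<4s$, so every $x$ in the maximum defining $b$ has $|x|>4s$. Since $a\ge\sqrt{D_s(0)}$, the same proposition and \eqref{eq:constants} give
\[
a\ge a-b\ge\max\{\eta+1,\sqrt\xi\}\sqrt L~.
\]
Thus $a^2\ge\xi L$ and $a^2-b^2\ge a(a-b)\ge(\eta+1)a\sqrt L\ge\eta(a\sqrt L+L)$.
\end{proof}

\subsubsection*{The estimator and its error}

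The estimator of \citet{dllz} intersects all the confidence intervals obtained so far.

\begin{tcolorbox}
Form the interval
\[
K=I_\alpha\ \cap\bigcap_{\substack{0<s\le|I_\alpha|\\ s\text{ accepted}}}A_{8s}(\wh\mu_s)~.
\]
The estimate $\wh\mu$ is the midpoint of $K$, or that of $I_\alpha$ if $K=\emptyset$.
\end{tcolorbox}

\begin{theorem}
\label{thm:main}
Let Assumption B and \eqref{eq:constants} hold, let $\delta\in(0,1/2)$, and let $n\ge128\log(6/\delta)$. With probability at least $1-2\delta$,
\[
|\wh\mu-\mu|\le\min\left\{8\,\ol s(\delta),\ 2\max_{1\le j\le8\alpha\sqrt n}\frac{8\alpha\sqrt n+1-j}{\sum_{i=j}^n\sigma_i^{-1}}\right\}~.
\]
\end{theorem}

\begin{proof}
With probability at least $1-2\delta$, both $E$ and the event of Proposition \ref{prop:median} occur. Then $\mu\in K$ by Propositions \ref{prop:median} and \ref{prop:test}, so $\wh\mu$ is the midpoint of $K$. Since $K\subset I_\alpha\subset[\mu-2R,\mu+2R]$, we have $|\wh\mu-\mu|\le2R$.

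Let $s$ be admissible, and hence accepted. If $s\le|I_\alpha|$, then $K\subset A_{8s}(\wh\mu_s)$. Otherwise $|K|\le|I_\alpha|<s$. Either way $|\wh\mu-\mu|\le|K|/2\le8s$. It remains to take the infimum over $s$.
\end{proof}

\begin{remark}
Theorem 1 of \citet{dllz} also assumes that, for some $\beta>0$, $\PROB\{|Z_i|\ge t\}\le e^{-\beta t}$ for all $t>0$ (their Assumption A). Its conclusion is that, with probability at least $1-2\delta$,
\[
|\wh\mu-\mu|\le c_1\min\big\{\ol s(\delta),\ \beta^{-1}\log(n/\delta)\,R\big\}
\]
for a numerical constant $c_1$. The extra assumption forces $1=\EXP Z_i^2\le2/\beta^2$, so that $\beta^{-1}\log(n/\delta)\ge1$. Their theorem therefore follows from Theorem \ref{thm:main}, with $c_1=8$.
\end{remark}

\section{An example and a comparison with the original proof}
\label{sec:comparison}

\subsection{An example}

\begin{example}(A subset of accurate observations.)
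Suppose that $\sigma_m\le\sigma$ for some $m\ge8r$. Then $\sum_{i\ge j}\sigma_i^{-1}\ge(m+1-j)/\sigma$ for $j\le8r$, so $R\le8r\sigma/m$. With probability at least $1-2\delta$,
\[
|\wh\mu-\mu|\le\frac{16\,\sigma\sqrt{2n\log(6/\delta)}}{m}~.
\]
For $m=n$ this is the sub-Gaussian rate. For $\delta=1/n$ it is the rate obtained for Gaussian data by \citet{liang2020}. In both cases the original theorem loses a factor $\log(n/\delta)$.
\end{example}

\subsection{A comparison of the arguments}

To bound the length of $I_\alpha$, \citet{dllz} pass to the order statistics of the $|X_i-\mu|$, bound their moments by the theorem of \citet{gordon2006}, and optimize over the order of the moment. Proposition \ref{prop:median} replaces these steps by three applications of Hoeffding's inequality.

For the modal interval they prove two ratio-type inequalities for general {\sc vc} classes. The proof involves a star-shaped hull, a fixed-point argument, a Talagrand-type inequality, symmetrization, contraction, Dudley's integral, and Haussler's covering bound. There are shorter routes to ratio-type inequalities by symmetrization, stated for i.i.d.\ samples; see \citet{anthony1993} and \citet{portier2026}. For intervals, not even symmetrization is needed. On the event $E$,
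\[
|N(J)-M(J)|\le4\Big(\sqrt{L\,\big(N(J)\wedge M(J)\big)}+L\Big)~,
\]
so Lemma \ref{lem:counts} contains both inequalities for this class. We never use them in this form, however. On the square-root scale the error term is the same for every window, and the conversions between empirical and expected error terms in the original analysis of the test become unnecessary.

\section{Concluding remarks}

The proof never uses that the $Z_i$ have the same law. Theorem \ref{thm:main} remains true if each $Z_i$ has its own symmetric unimodal density with variance at most $1$. On the other hand, the discretization in Lemma \ref{lem:counts} relies on the order of the real line, and it does not recover the bound of \citet{dllz} for general {\sc vc} classes. We have not tried to optimize the constants.

\appendix

\section{A square-root bound for interval counts}
\label{app:counts}

\begin{lemma}
\label{lem:counts}
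Let $X_1,\ldots,X_n$ be independent real random variables without atoms, and let $\delta\in(0,1)$ be such that $L=\log(2n/\delta)\ge6$. With probability at least $1-\delta$, every interval $J$ satisfies
\[
\big|\sqrt{N(J)}-\sqrt{M(J)}\big|\le2\sqrt L~.
\]
\end{lemma}

\begin{proof}
We begin with Chernoff's bound for a single count $N$ with mean $M>0$. As $N$ is a sum of independent indicators, $\EXP z^N\le e^{M(z-1)}$ for all $z>0$. Given $y>0$, choose $z=\sqrt{y/M}$ and use $\log z\ge1-1/z$ to get
\[
\EXP z^{N-y}\le\exp\big(M(z-1)-y(1-1/z)\big)=\exp\big(-(\sqrt y-\sqrt M)^2\big)~.
\]
The left-hand side is at least $\PROB\{N\ge y\}$ if $y\ge M$, and at least $\PROB\{N\le y\}$ if $y\le M$. Taking $\sqrt y=\sqrt M\pm t$ yields
\begin{equation}
\label{eq:chernoff}
\PROB\big\{|\sqrt N-\sqrt M|>t\big\}\le2e^{-t^2}\qquad\text{for all } t>0~.
\end{equation}
(If $t\ge\sqrt M$, the lower deviation cannot occur.)

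The measure $M(\cdot)$ has no atoms and has total mass $n$, so we may cut the line into $n$ consecutive intervals of mass $1$, called cells. There are $n(n+1)/2$ non-empty unions of consecutive cells. Apply \eqref{eq:chernoff} to each with $t=\sqrt{2L}$. Outside an event of probability at most $n(n+1)e^{-2L}\le\delta$, all these unions $B$ satisfy $|\sqrt{N(B)}-\sqrt{M(B)}|\le t$, as does the empty set.

Given any interval $J$, let $J^-$ be the union of the cells contained in $J$, and $J^+$ the union of the cells that meet $J$. Then $J^-\subset J\subset J^+$ and $M(J^+)-M(J^-)\le2$. Therefore
\begin{align*}
\sqrt{N(J)}&\le\sqrt{N(J^+)}\le\sqrt{M(J^+)}+t\le\sqrt{M(J)}+\sqrt2+t~,\\
\sqrt{N(J)}&\ge\sqrt{N(J^-)}\ge\sqrt{M(J^-)}-t\ge\sqrt{M(J)}-\sqrt2-t~.
\end{align*}
Finally, $\sqrt2+\sqrt{2L}\le2\sqrt L$ because $L\ge6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anthony and Shawe-Taylor(1993)]{anthony1993}
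M.~Anthony and J.~Shawe-Taylor.
A result of Vapnik with applications.
\emph{Discrete Applied Mathematics}, 47:207--217, 1993.

\bibitem[Chernoff(1964)]{chernoff1964}
H.~Chernoff.
Estimation of the mode.
\emph{Annals of the Institute of Statistical Mathematics}, 16:31--41, 1964.

\bibitem[Chierichetti et~al.(2014)Chierichetti, Dasgupta, Kumar, and Lattanzi]{chierichetti2014}
F.~Chierichetti, A.~Dasgupta, R.~Kumar, and S.~Lattanzi.
Learning entangled single-sample Gaussians.
In \emph{ACM-SIAM Symposium on Discrete Algorithms}, 2014.

\bibitem[Compton and Valiant(2024)]{compton2024}
S.~Compton and G.~Valiant.
Near-optimal mean estimation with unknown, heteroskedastic variances.
In \emph{ACM Symposium on Theory of Computing}, 2024. arXiv:2312.02417.

\bibitem[Compton and Valiant(2025)]{compton2025}
S.~Compton and G.~Valiant.
Attainability of two-point testing rates for finite-sample location estimation.
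arXiv:2502.05730, 2025.

\bibitem[Devroye et~al.(2023)Devroye, Lattanzi, Lugosi, and Zhivotovskiy]{dllz}
L.~Devroye, S.~Lattanzi, G.~Lugosi, and N.~Zhivotovskiy.
On mean estimation for heteroscedastic random variables.
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 59(1):1--20, 2023.
Statements are cited from arXiv:2010.11537 (October 2020).

\bibitem[Gordon et~al.(2006)Gordon, Litvak, Sch\"utt, and Werner]{gordon2006}
Y.~Gordon, A.~Litvak, C.~Sch\"utt, and E.~Werner.
On the minimum of several random variables.
\emph{Proceedings of the American Mathematical Society}, 134:3665--3675, 2006.

\bibitem[Han et~al.(2026)Han, Shetty, and Shkrob]{han2026}
Y.~Han, A.~Shetty, and J.~Shkrob.
An empirical Bayes perspective on heteroskedastic mean estimation.
arXiv:2603.13499, 2026.

\bibitem[Hoeffding(1963)]{hoeffding1963}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
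\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Liang and Yuan(2020)]{liang2020}
Y.~Liang and H.~Yuan.
Learning entangled single-sample Gaussians in the subset-of-signals model.
In \emph{Conference on Learning Theory}, 2020.

\bibitem[Louati(2025)]{louati2025}
S.~Louati.
Performance of the empirical median for location estimation in heteroscedastic settings.
arXiv:2501.16956, 2025.

\bibitem[Okamoto(1959)]{okamoto1959}
M.~Okamoto.
Some inequalities relating to the partial sum of binomial probabilities.
\emph{Annals of the Institute of Statistical Mathematics}, 10:29--35, 1959.

\bibitem[Pensia et~al.(2019)Pensia, Jog, and Loh]{pensia2019}
A.~Pensia, V.~Jog, and P.-L.~Loh.
Estimating location parameters in entangled single-sample distributions.
arXiv:1907.03087, 2019.

\bibitem[Portier(2026)]{portier2026}
F.~Portier.
A uniform relative deviation inequality for VC-subgraph classes.
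arXiv:2607.11719, 2026.

\end{thebibliography}

\end{document}
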